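\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[An inverse problem for rational approximation]{An inverse problem for best rational approximation of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given disjoint compact sets $E,F$ in the Riemann sphere and a function holomorphic off $F$, the errors $\rho_n$ of its best rational approximation on $E$ satisfy the Parfenov--Prokhorov inequality
$$\limsup_{n\to\infty}(\rho_0\rho_1\cdots\rho_{n-1})^{1/n^2}\le 1/R\ ,$$
where $R$ is the modulus of the condenser $(E,F)$. We prove the converse, for $E$ regular and $F$ of positive capacity: every nonincreasing positive sequence satisfying this inequality is the error sequence of a function holomorphic off $F$, up to factors $1+o(1)$ in the index and in the exponent. We deduce the exact range of the pair formed by the upper and lower limits of $\rho_n^{1/n}$, and an asymptotic description of the singular values of Hankel operators whose symbol is holomorphic in a given disc.
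\end{abstract}
\maketitle

\section{Introduction}

Let $E$ and $F$ be disjoint compact subsets of the Riemann sphere, both of positive logarithmic capacity, and let $G$ be the complement of $F$. For a function $f$ continuous on $E$, set
$$\rho_n(f)=\inf\{\|f-r\|_E\ :\ r\text{ rational},\ \deg r\le n\}\ ,\quad n\ge0\ ,$$
where $\|\cdot\|_E$ is the supremum norm on $E$. When $f$ is holomorphic in $G$, the decay of $\rho_n(f)$ is governed by the modulus $R=e^{\ell}$ of the condenser $(E,F)$. Here $\ell$ is the minimum of the logarithmic energy of $\nu_E-\nu_F$ over probability measures $\nu_E$ on $E$ and $\nu_F$ on $F$. For $E=\{|z|\le1\}$, the set $F=\{|z|\ge R\}$ gives the modulus $R$.

Walsh \cite{W} proved that $\limsup\rho_n(f)^{1/n}\le R^{-1}$, and examples of Levin and Tikhomirov \cite{LT} show that equality may hold. Gonchar conjectured that nevertheless $\liminf\rho_n(f)^{1/n}\le R^{-2}$. This was established, by means of Hankel operators, by Parfenov for a continuum $E$ with connected complement and by Prokhorov in general, in the following stronger form.

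\begin{theorem}[Parfenov \cite{Pa}, Prokhorov \cite{Pr}]\label{PP}
If $f$ is holomorphic in $G$, then
$$\limsup_{n\to\infty}\big(\rho_0(f)\rho_1(f)\cdots\rho_{n-1}(f)\big)^{1/n^2}\le R^{-1}\ .$$
\end{theorem}

This leads to an inverse problem: {\sl which sequences describe the decay of $\rho_n(f)$ for some $f$ holomorphic in $G$? Is there any restriction besides monotonicity and Theorem \ref{PP}?} We show that, asymptotically, there is none. From now on $E$ is assumed to be regular for the Dirichlet problem. For instance, it may be any finite union of nondegenerate continua. No further assumption is made on $F$.

\begin{theorem}\label{main}
For a nonincreasing sequence $(a_n)_{n\ge0}$ of positive numbers, the following properties are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{n\to\infty}(a_0a_1\cdots a_{n-1})^{1/n^2}\le R^{-1}$.
\item[(ii)] There exists $f$ holomorphic in $G$ such that, for every $\varepsilon\in(0,1)$ and all large $n$,
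\begin{equation}\label{profile}
a_{\lceil(1+\varepsilon)n\rceil}^{\,1+\varepsilon}\le\rho_n(f)\le a_{\lfloor(1-\varepsilon)n\rfloor}^{\,1-\varepsilon}\ .
\end{equation}
\end{enumerate}
\end{theorem}

If $\log a_m/\log a_n\to1$ whenever $n\to\infty$ and $m/n\to1$, then (\ref{profile}) simply says that $\log\rho_n(f)\sim\log a_n$. In all cases (\ref{profile}) preserves the upper and lower limits of the $n$-th roots. This gives the exact relation between the rates of Walsh and Gonchar.

\begin{theorem}\label{pairs}
Let $1\le\sigma_1\le\sigma_2\le\infty$. There exists $f$ holomorphic in $G$ with
$$\limsup\rho_n(f)^{1/n}=R^{-\sigma_1}\ ,\qquad\liminf\rho_n(f)^{1/n}=R^{-\sigma_2}$$
if and only if $\sigma_2=\infty$ or $2\sigma_2(\sigma_1-1)\ge\sigma_1^2$.
\end{theorem}

In the disc, Theorem \ref{main} solves an inverse spectral problem.

\begin{corollary}\label{hankel}
Let $R>1$, and let $(a_n)$ be as in Theorem \ref{main}. Then {\rm(i)} holds if and only if there exists a sequence $(c_n)$ with $\limsup|c_n|^{1/n}\le R^{-1}$ such that the singular values $s_0\ge s_1\ge\cdots$ of the Hankel matrix $(c_{j+k})_{j,k\ge0}$ satisfy {\rm(\ref{profile})} in place of $\rho_n(f)$.
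\end{corollary}

Let us compare these statements with earlier work. Theorem \ref{PP} is known to be sharp through particular sequences. The regular rate $R^{-2n}$ occurs for Markov functions and, with an extremal choice of $F$, for large classes of multivalued functions; see Gonchar and Rakhmanov \cite{GR} and the survey \cite{Ra}. The rate $R^{-n}$ occurs along a subsequence in \cite{LT}. The necessity in Theorem \ref{pairs} is an easy consequence of Theorem \ref{PP}, and consequences of this kind go back to \cite{Pr}; for example, $\sigma_1=1$ forces $\sigma_2=\infty$. We know of no earlier converse to Theorem \ref{PP}.

If no domain of holomorphy is imposed, the corresponding inverse problems have exact solutions. Pekarskii \cite{Pe} realized every strictly decreasing null sequence as the error sequence of a complex valued continuous function on a segment, and the singular values of a compact Hankel operator are arbitrary by Treil and Vasyunin \cite{TV}. Our result is only asymptotic. We do not know whether the factors $1\pm\varepsilon$ in the indices of (\ref{profile}) can always be removed.

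The function $f$ is built from a continued fraction whose numerators encode the sequence $(a_n)$. The natural choice of denominators works when $a_{n+1}/a_n\le R^{-2}$. On a range where the sequence decreases more slowly, that choice creates poles well inside $G$, although (i) may still hold thanks to the earlier terms. We group such indices by means of a convex minorant. In each group, we solve a finite inverse problem which sends all the poles back to $F$. Its solvability comes from a properness argument of the type used by Friedland \cite{Fr} for the additive inverse eigenvalue problem. For Hankel operators, G\'erard and Grellier \cite{GG} likewise combine properness in finite rank with a passage to the limit. The main point here is a bound on the solution which is uniform in the degrees. We obtain it by following the merging of clusters, as in the classical dynamics of sticky particles.

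Section 2 contains the tools, including the finite inverse problem. In Section 3 we construct a meromorphic solution. In Section 4 we remove its poles and prove Theorem \ref{main}, except for sequences decaying faster than every geometric sequence, which are treated in the Appendix. Theorem \ref{pairs} and Corollary \ref{hankel} are proved in Section 5.

\section{Preliminary results}

After a M\"obius transformation, we may assume that $E,F\subset\C$. We write
$$L_n=-\log a_n\ ,\qquad S(N)=\sum_{n<N}L_n\ ,$$
so that (i) reads $\liminf S(N)/N^2\ge\ell$. We shall use the Bernstein--Walsh inequality in the following form: if $K,K'\subset\C$ are compact and $K$ has positive capacity, then $\|P\|_{K'}\le C^n\|P\|_K$ for all polynomials of degree at most $n$, with $C=C(K,K')$. For this and the other facts from potential theory, see \cite{ST}.

\subsection{Rational functions adapted to the condenser}

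\begin{lemma}\label{w}
Let $K\subset G$ and $K'\subset G\setminus E$ be compact, and let $\eta>0$, $\kappa\ge1$. For every large $d$, there exists a rational function $w$ of degree $d$, with poles in $E$ and zeros in $F$, such that
$$|w|\ge\kappa\text{ on }E\ ,\qquad|w|\ge\kappa e^{-\ell d}\text{ on }K\ ,\qquad|w|\le e^{\eta d}\text{ on }K'\ .$$
\end{lemma}

\begin{proof}
Let $\nu_E-\nu_F$ be the measure of minimal energy. For a suitable constant $c$, the potential
$$u(z)=c+\int\log|z-x|\,d\nu_E(x)-\int\log|z-y|\,d\nu_F(y)$$
satisfies $0\le u\le\ell$ everywhere, and vanishes quasi everywhere on $E$ \cite[Chapter VIII]{ST}. By regularity it vanishes on all of $E$.

Choose $x_1,\dots,x_d\in E$ and $y_1,\dots,y_d\in F$ whose normalized counting measures converge weakly to $\nu_E$ and $\nu_F$ as $d\to\infty$. Put
$$u_d(z)=c+\frac1d\sum_i\log\left|\frac{z-x_i}{z-y_i}\right|\ .$$
Then $u_d\to u$ uniformly on $K'$. By the principle of descent, $\limsup\max_Eu_d\le0$ and $\limsup\max_Ku_d\le\ell$. It suffices to take
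$$w=e^{(\eta/2-c)d}\prod_i\frac{z-y_i}{z-x_i}\ ,$$
for which $\log|w|=d(\eta/2-u_d)$.
\end{proof}

\subsection{Dominated products}

Given $\alpha,\beta>0$, we say that $M\in SL_2(\C)$ is $(\alpha,\beta)$-dominated if
$$|M_{21}|\le\frac\alpha2|M_{11}|\ ,\qquad|M_{12}|\le\frac\beta2|M_{11}|\ ,\qquad\alpha\beta|M_{11}|^2\ge4\ .$$

\begin{lemma}\label{dom}
For $1\le i\le k$, let $M^i$ be $(\alpha_i,\beta_i)$-dominated, and assume that $\beta_i\alpha_{i+1}\le1$ for $i<k$. Then $M=M^1\cdots M^k$ satisfies
$$M_{11}\ne0\ ,\qquad|M_{21}|\le\alpha_1|M_{11}|\ ,\qquad|M_{12}|\le\beta_k|M_{11}|\ .$$
If the $M^i$ are polynomials in $w$ and these assumptions hold at every point of a circle, then $M_{11}$ and $\prod_iM^i_{11}$ have the same number of zeros inside this circle.
\end{lemma}

\begin{proof}
Let $(x_i,y_i)$ be the first column of $M^i\cdots M^k$. We show by downward induction that $x_i\neq0$ and that $g_i=y_i/x_i$ satisfies $|g_i|\le\alpha_i$. This is clear for $i=k$. For $i<k$, the number $\epsilon_i=g_{i+1}M^i_{12}/M^i_{11}$ has modulus at most $1/2$. Since $\det M^i=1$,
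$$x_i=x_{i+1}M^i_{11}(1+\epsilon_i)\ ,\qquad g_i=\frac{M^i_{21}}{M^i_{11}}+\frac{g_{i+1}}{(M^i_{11})^2(1+\epsilon_i)}\ .$$
Hence $|g_i|\le\alpha_i/2+\alpha_{i+1}\alpha_i\beta_i/2\le\alpha_i$. The bound on $M_{12}$ follows by transposition. Finally, $M_{11}/\prod M^i_{11}=\prod_{i<k}(1+\epsilon_i)$ has winding number zero along the circle.
\end{proof}

\subsection{The finite inverse problem}

Let $m_1,\dots,m_k$ be positive integers with sum $m$, and let $\lambda_1\le\dots\le\lambda_k$ be real numbers. To monic polynomials $A_i(w)$ of degrees $m_i$ we associate the matrices
\begin{equation}\label{T}
T^i=\begin{pmatrix}A_i&-e^{\lambda_i}\\ e^{-\lambda_i}&0\end{pmatrix}\ .
\end{equation}
For an interval $I$ of indices, let $T^I$ be the product of the $T^i$, $i\in I$, in increasing order, and put
$$m_I=\sum_{i\in I}m_i\ ,\qquad\lambda_I=\frac1{m_I}\sum_{i\in I}m_i\lambda_i\ .$$
The entry $T^I_{11}$ is monic of degree $m_I$, and the other entries have smaller degrees.

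\begin{proposition}\label{finite}
There exist constants $1\le C_1\le C_2\le\cdots$ with the following property. For all $k$, $(m_i)$ and $(\lambda_i)$ as above, one can choose the $A_i$, with all their zeros in $|w|\le C_k$, so that $T=T^1\cdots T^k$ satisfies $T_{11}=w^m$ and, for every real $\tau$ and every $|w|\ge C_ke^{-\tau}$,
\begin{equation}\label{ends}
\left|\frac{T_{21}}{T_{11}}\right|\le\frac12\max_{I\ni1}e^{-\lambda_I+m_I\tau}\ ,\qquad
\left|\frac{T_{12}}{T_{11}}\right|\le\frac12\max_{I\ni k}e^{\lambda_I+m_I\tau}\ .
\end{equation}
The maxima are taken over intervals $I\subset\{1,\dots,k\}$.
\end{proposition}

\begin{proof}
By a theorem of P\'olya \cite{Po}, a monic real polynomial of degree $n$ has modulus at most $r^n$ on a subset of the real line of measure at most $4r$. Since $|w-w'|\ge\big||w|-|w'|\big|$, we obtain the following fact.

\smallskip
$(\ast)$ {\sl Given at most $k$ monic polynomials $K$ and $r>0$, all the inequalities $|K|\ge r^{\deg K}$ hold on the circle $|w|=\varrho$, except for a set of radii $\varrho$ of measure at most $4kr$.}

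\medskip\noindent{\it Step 1: existence.}
Consider the polynomial map $(A_1,\dots,A_k)\mapsto T_{11}$, from $\C^m$ to $\C^m$. Suppose that the zeros of $T_{11}$ lie in $|w|\le\varrho_0$. By $(\ast)$, there exists $\varrho\in(\varrho_0,\varrho_0+8k+1]$ such that $|A_i|\ge2$ on $|w|=\varrho$ for all $i$. On this circle $T^i$ is $(e^{-\lambda_i},e^{\lambda_i})$-dominated. By Lemma \ref{dom}, all the zeros of the $A_i$ lie inside it.

The map is therefore proper, and a proper holomorphic map from $\C^m$ to itself is onto. We fix a preimage of $w^m$. The zeros of the corresponding $A_i$ lie in $|w|\le8k+1$.

\medskip\noindent{\it Step 2: clusters.}
A partition of $\{1,\dots,k\}$ into intervals is called $\tau$-separated if
$$\lambda_J-\lambda_I\ge(m_I+m_J)\tau$$
whenever $J$ immediately follows $I$. The partition into singletons is $\tau$-separated for $\tau\le0$. Starting from it, we let $\tau$ increase, and we merge two neighbours $I,J$ whenever equality is reached, one pair at a time. At such a time
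\begin{equation}\label{merge}
\lambda_{I\cup J}=\lambda_I+m_J\tau=\lambda_J-m_I\tau\ ,
\end{equation}
so the new partition is again $\tau$-separated. There are at most $k-1$ mergers, all at nonnegative times.

With $t=e^{-\tau}$, define
$$\widehat T^I(\tau)=\begin{pmatrix}t^{-m_I}T^I_{11}&e^{-\lambda_I}T^I_{12}\\ e^{\lambda_I}T^I_{21}&t^{m_I}T^I_{22}\end{pmatrix}\ .$$
For $B\ge2$, we say that a partition is $B$-bounded at time $\tau$ if, for each of its intervals $I$, all entries of $\widehat T^I(\tau)$ are bounded by $B^{m_I}$ on $|w|\le t$. By Step 1, the partition into singletons is $(8k+2)$-bounded at every time $\tau\le0$.

We shall use the following claim. {\sl Suppose that a partition is $B$-bounded at time $\tau'$ and is $\tau$-separated, where $\tau\ge\tau'+\log(9kB)$. Then there exists $\varrho\in(0,9kBt]$ such that, on $|w|=\varrho$, the matrices $T^I$ satisfy the assumptions of Lemma \ref{dom} with}
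\begin{equation}\label{ab}
\alpha_I=e^{-\lambda_I+m_I\tau}\ ,\qquad\beta_I=e^{\lambda_I+m_I\tau}\ .
\end{equation}
{\sl Moreover, all the zeros of the $T^I_{11}$ lie in $|w|<\varrho$.}

Indeed, by $(\ast)$ we can choose $\varrho\in(0,9kBt]$ such that $|T^I_{11}|\ge(2Bt)^{m_I}$ on the circle for every $I$. Since $\varrho\le e^{-\tau'}$, we also have $|T^I_{21}|\le e^{-\lambda_I}B^{m_I}$ and $|T^I_{12}|\le e^{\lambda_I}B^{m_I}$ there. Hence $T^I$ is $(\alpha_I,\beta_I)$-dominated. The condition $\beta_I\alpha_J\le1$ is the $\tau$-separation. The last assertion follows from Lemma \ref{dom}, because $T_{11}=w^m$.

\medskip\noindent{\it Step 3: a uniform bound.}
Suppose that a partition is $B$-bounded at time $\tau'$ and is $\tau$-separated for some $\tau\ge\tau'$. We check that it is $9kB^2$-bounded at time $\tau$. Only the upper left entries need an argument. If $\tau\le\tau'+\log(9kB)$, the bound at time $\tau'$ gives the result. Otherwise the zeros of $T^I_{11}$ lie in $|w|\le9kBt$ by the claim, so that $t^{-m_I}|T^I_{11}|\le(1+9kB)^{m_I}$ on $|w|\le t$.

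Next, when $I$ and $J$ merge, a direct computation using (\ref{merge}) gives
$$\widehat T^{I\cup J}(\tau)=\widehat T^I(\tau)\,\widehat T^J(\tau)\ .$$
A merger thus replaces $B$ by at most $2B$. As there are fewer than $k$ mergers, there exists $B$, depending only on $k$, such that the current partition is $B$-bounded at every time.

\medskip\noindent{\it Step 4: conclusion.}
Let $H=\log(9kB)$ and fix $\tau$. One of the $k$ intervals $(\tau-(i+1)H,\tau-iH]$, $1\le i\le k$, contains no merging time. Call it $(\tau',\tau_1]$, and apply the claim to the times $\tau'$ and $\tau_1$. By Lemma \ref{dom} and (\ref{ab}), on some circle of radius at most $e^{(k+1)H}e^{-\tau}$,
$$|T_{21}/T_{11}|\le e^{-\lambda_I+m_I\tau_1}\ ,\qquad|T_{12}/T_{11}|\le e^{\lambda_J+m_J\tau_1}\ ,$$
where $I$ and $J$ are the first and last intervals of the partition. Both quotients are holomorphic on the sphere minus the origin, so the same bounds hold outside the circle. Since $\tau_1\le\tau-\log2$, we get (\ref{ends}) for any $C_k\ge e^{(k+1)H}$.
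\end{proof}

\section{Construction of a meromorphic solution}

This section is devoted to the following statement.

\begin{proposition}\label{mero}
If $(a_n)$ satisfies {\rm(i)}, there exists $f$, meromorphic in $G$ and holomorphic near $E$, such that for every $\varepsilon>0$ and all large $n$,
$$a_{\lceil(1+\varepsilon)n\rceil}^{\,1+\varepsilon}\le\rho_n(f)\le a_n\ .$$
\end{proposition}

Multiplying $(a_n)$ and $f$ by a constant, we may assume that $L_n\ge1$ and $S(N)\ge\frac34\ell N^2$ for all $n$ and $N$.

On the components of $G$ which do not meet $E$ we take $f=0$. We exhaust the union of the other components by open sets $G_1\subset G_2\subset\cdots$, containing $E$ and relatively compact in $G$, such that every component of $G_j$ meets $E$. Let $K_j$ be the set of points of $\overline{G_j}$ at distance at least $1/j$ from $E$. Put
$$k_j=3(j+1)^2+1\ ,\qquad\kappa_j=C_{k_j}+3\ .$$
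By Lemma \ref{w}, there exist rational functions $w_j$ of degrees $d_j$, with poles in $E$ and zeros in $F$, such that $d_j$ divides $d_{j+1}$, $\kappa_j\le e^{d_j/j}$, and
\begin{equation}\label{wj}
|w_j|\ge\kappa_j\text{ on }E\ ,\quad|w_j|\ge\kappa_je^{-\ell d_j}\text{ on }\overline{G_j}\ ,\quad|w_j|\le e^{d_j/j}\text{ on }K_j\ .
\end{equation}

\subsection{Discretization of the sequence}

Choose integers $0=n_1<n_2<\cdots$ such that $n_j\in d_j\Z$, $n_j\ge j^2d_j$ for $j\ge2$, and
\begin{equation}\label{S}
S(N)\ge\Big(1-\frac1{4j}\Big)\ell N^2\quad\text{for }N\ge n_j\ .
\end{equation}
Let $\mathcal N=\bigcup_j\big(d_j\Z\cap[n_j,n_{j+1}]\big)$. The elements of $\mathcal N$ which are at least $n_j$ are multiples of $d_j$, and the ratio of consecutive elements of $\mathcal N$ tends to $1$.

We now define thresholds $\Lambda_h$, integers $Z_h$, and a nondecreasing function $j(h)$, called the stage. Start from $\Lambda_1=1$, $Z_0=0$ and $j(1)=1$. For $h\ge1$, set
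$$\Lambda_{h+1}=\Big(1+\frac1{j(h)}\Big)\Lambda_h\ ,\qquad Z_h=\max\big\{N\in\mathcal N:N\le\#\{n:L_n\le\Lambda_h\}\big\}\ .$$
If $j=j(h)$ has already been taken more than $3(j+1)^2$ times and $Z_h\ge n_{j+1}$, we put $j(h+1)=j+1$. Otherwise we put $j(h+1)=j$. Then $j(h)\to\infty$, and $Z_{h-1}\ge n_{j(h)}$ for every $h$.

We keep only the values of $h$ such that $Z_h>Z_{h-1}$, and number them $i=1,2,\dots$. For the $i$-th one, we write
$$N_{i-1}=Z_{h-1}\ ,\qquad N_i=Z_h\ ,\qquad\lambda_i=\Lambda_{h+1}\ ,$$
and we call $j(h)$ the stage of $i$. If $i$ has stage $j$, then
\begin{equation}\label{above}
\lambda_i\ge\Big(1+\frac1j\Big)L_n\quad\text{for }n<N_i\ .
\end{equation}
In particular, $\lambda_i\ge S(N_i)/N_i\ge\frac34\ell N_i$. On the other hand, if $N'$ is the successor of $N_{i-1}$ in $\mathcal N$ and $h\ge2$, then $L_{N'}>\Lambda_{h-1}$. Hence, for every $\varepsilon>0$, as $i\to\infty$,
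\begin{equation}\label{below}
\lambda_i\le(1+o(1))L_{\lceil(1+\varepsilon)N_{i-1}\rceil}\ .
\end{equation}

\subsection{Grouping the indices}

Let $\Phi_0=0$ and
$$\Phi_i=\sum_{t=1}^i(N_t-N_{t-1})\lambda_t-\ell N_i^2\ .$$
If $i$ has stage $j$, then (\ref{S}) and (\ref{above}) give
\begin{equation}\label{Phi}
\Phi_i\ge\frac{\ell N_i^2}{2j}\ .
\end{equation}
Thus $\Phi_i/N_i\to\infty$, and the greatest convex minorant of the points $(N_i,\Phi_i)$ passes through infinitely many of them. If $i_0<i_1$ are consecutive indices of contact, we call $\mathcal G=\{i_0+1,\dots,i_1\}$ a group. We denote by $\mu_{\mathcal G}$ the slope of the minorant on $[N_{i_0},N_{i_1}]$. These slopes are nondecreasing.

For an interval $I$ of indices, let $\lambda_I$ be the mean of the $\lambda_i$, $i\in I$, with weights $N_i-N_{i-1}$. Since all the points lie above the minorant,
\begin{equation}\label{prefix}
\begin{aligned}
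\lambda_{\{i_0+1,\dots,i\}}-\ell(N_i+N_{i_0})&\ge\mu_{\mathcal G}\ ,&&i_0<i\le i_1\ ,\\
\lambda_{\{i+1,\dots,i_1\}}-\ell(N_{i_1}+N_i)&\le\mu_{\mathcal G}\ ,&&i_0\le i<i_1\ .
\end{aligned}
\end{equation}
The stage of a group is, by definition, the stage of its first element.

\begin{lemma}\label{size}
A group of stage $j$ has at most $k_j$ elements.
\end{lemma}

\begin{proof}
Let $h\le h'$ correspond to $i_0+1$ and $i_1$, and let $j'=j(h')$. By convexity and (\ref{Phi}),
$$\mu_{\mathcal G}\ge\frac{\Phi_{i_1}}{N_{i_1}}\ge\frac{\ell N_{i_1}}{2j'}\ .$$
By (\ref{prefix}), $\lambda_{i_0+1}\ge\mu_{\mathcal G}$ and $\lambda_{i_1}\le\mu_{\mathcal G}+2\ell N_{i_1}$. Therefore
$$2^{(h'-h)/j'}\le\Big(1+\frac1{j'}\Big)^{h'-h}\le\frac{\lambda_{i_1}}{\lambda_{i_0+1}}\le1+4j'\ ,$$
whence $h'-h\le3j'^2$. The stage $j'-1$ is taken more than $3j'^2$ times, so it cannot lie strictly between $j$ and $j'$. Thus $j'\le j+1$, and the lemma follows.
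\end{proof}

\subsection{The continued fraction and the upper bound}

In a group of stage $j$, the numbers $m_i=(N_i-N_{i-1})/d_j$ are integers. We apply Proposition \ref{finite} to these $m_i$ and to the $\lambda_i$ of the group, and we substitute $w=w_j(z)$. In this way every $A_i$, and every matrix $T^i$ in (\ref{T}), becomes a rational function of $z$. The function $A_i$ has exactly $N_i-N_{i-1}$ poles, all in $E$. By (\ref{wj}) and Lemma \ref{size}, $|A_i|\ge3$ on $E$.

Put $b_i=e^{-\lambda_i}$, and write
$$T^1\cdots T^i=\begin{pmatrix}Q_i&-Q_{i-1}/b_i\\ P_i&-P_{i-1}/b_i\end{pmatrix}\ ,\qquad r_i=\frac{P_i}{Q_i}\ ,$$
with $Q_0=1$ and $P_0=0$. Then $Q_1=A_1$, and
\begin{equation}\label{rec}
Q_{i+1}=A_{i+1}Q_i-\frac{b_{i+1}}{b_i}Q_{i-1}\ ,\qquad P_iQ_{i-1}-P_{i-1}Q_i=b_i\ .
\end{equation}
Let $\omega_i$ be the monic polynomial of degree $N_i$ whose zeros are the poles of $A_1\cdots A_i$. Both $\omega_iP_i$ and $\omega_iQ_i$ are polynomials of degree at most $N_i$, so $\deg r_i\le N_i$.

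By induction, at the points of $E$ which are not poles,
\begin{equation}\label{onE}
\left|\frac{Q_i}{A_iQ_{i-1}}-1\right|\le\frac16\ ,\qquad|Q_i|\ge2|Q_{i-1}|\ .
\end{equation}
Since $E$ has no isolated points, it follows that $\omega_iQ_i$ does not vanish on $E$. By (\ref{rec}),
\begin{equation}\label{diff}
r_i-r_{i-1}=\frac{b_i}{Q_iQ_{i-1}}\ .
\end{equation}
Consequently, $r_i$ converges uniformly on $E$ to a function $f$, and $\|f-r_{i-1}\|_E\le b_i$. In view of (\ref{above}),
$$\rho_n(f)\le b_i\le a_n\quad\text{for }N_{i-1}\le n<N_i\ .$$
This is the upper bound in Proposition \ref{mero}.

\subsection{Continuation to $G$}

Let $\mathcal G=\{i_0+1,\dots,i_1\}$ be a group of stage $j$, and set
$$\alpha_{\mathcal G}=e^{-\mu_{\mathcal G}-2\ell N_{i_0}}\ ,\qquad\beta_{\mathcal G}=e^{\mu_{\mathcal G}+2\ell N_{i_1}}\ .$$
On $G_j\setminus E$, the bounds (\ref{wj}) allow us to use (\ref{ends}) with $\tau=\ell d_j$. By (\ref{prefix}), the two maxima in (\ref{ends}) are at most $\alpha_{\mathcal G}$ and $\beta_{\mathcal G}$. Furthermore, $T^{\mathcal G}_{11}$ is a power of $w_j$, and
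$$|T^{\mathcal G}_{11}|\ge2e^{-\ell(N_{i_1}-N_{i_0})}=2(\alpha_{\mathcal G}\beta_{\mathcal G})^{-1/2}\ .$$
Hence $T^{\mathcal G}$ is $(\alpha_{\mathcal G},\beta_{\mathcal G})$-dominated on $G_j\setminus E$. If $\mathcal G'$ is the next group, then $\beta_{\mathcal G}\alpha_{\mathcal G'}=e^{\mu_{\mathcal G}-\mu_{\mathcal G'}}\le1$.

Fix $j$ and a group $\mathcal G$ of stage at least $j$, beginning with $i_0+1$. Let $i'$ run through the last elements of the later groups, and put
$$g_{i'}=M_{21}/M_{11}\ ,\qquad M=T^{i_0+1}\cdots T^{i'}\ .$$
By Lemma \ref{dom}, $|g_{i'}|\le\alpha_{\mathcal G}$ on $G_j\setminus E$. The computation leading to (\ref{diff}) gives $|g_{i'}|\le b_{i_0+1}$ on $E$. By Montel's theorem, a subsequence converges locally uniformly in $G_j$ to a holomorphic function $g$.

Taking $j=1$ and $i_0=0$, we see that $f$ extends holomorphically to $G_1$, as a locally uniform limit of some of the $r_{i'}$, which have no poles there. For $i_0\ge1$ we have
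$$r_{i'}=\frac{b_{i_0}P_{i_0}-P_{i_0-1}g_{i'}}{b_{i_0}Q_{i_0}-Q_{i_0-1}g_{i'}}\ .$$
Replace $g_{i'}$ by $g$ in this formula. By (\ref{onE}), the denominator does not vanish on $E$, so it does not vanish identically on any component of $G_j$. We obtain a meromorphic extension of $f$ to $G_j$. Each component of $G_j$ meets $E$ in an infinite compact set, so these extensions agree with each other. Thus $f$ is meromorphic in $G$.

\subsection{The lower bound}

Fix a bounded open neighbourhood $U$ of $E$ with $\overline U\subset G_1$, and fix $\eta\in(0,1)$. Since $E$ is regular, the two constants theorem provides an open set $V$, with $E\subset V\subset U$, having the following property. If $D$ is holomorphic in $U$ and $0<\rho\le M$, then
\begin{equation}\label{two}
\|D\|_E\le\rho\ ,\quad\|D\|_U\le M\quad\Longrightarrow\quad\|D\|_V\le\rho^{1-\eta}M^\eta\ .
\end{equation}
Choose smoothly bounded open sets with $E\subset V_1$, $\overline{V_1}\subset V_2$ and $\overline{V_2}\subset V$, and denote their boundaries by $\gamma_1,\gamma_2$. Below, $i\to\infty$, $N=N_i$ and $\omega=\omega_i$. The constants $C$ do not depend on $i$ or $\eta$, while the terms $o(N)$ may depend on $\eta$.

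Let $\Pi$ be the product of the leading terms $w_j^{m_t}$ of $A_1,\dots,A_i$. Then $\Omega=\omega\Pi$ is a polynomial of degree $N$ with zeros in $F$. Applying (\ref{two}) to each $1/w_j$ and using (\ref{wj}), we get
\begin{equation}\label{Pi}
|\Pi|\ge e^{-\ell\eta N}\quad\text{on }V\ .
\end{equation}
For large $j$, the set $K_j$ contains $\gamma_1\cup\gamma_2$. If $t$ belongs to a group of such a stage $j$, then on these curves
$$1+|A_t|\le(3e^{d_j/j})^{m_t}\le e^{2(N_t-N_{t-1})/j}\ .$$
Together with (\ref{wj}) and (\ref{rec}), this yields
\begin{equation}\label{small}
|\Pi|+|Q_i|+|Q_{i-1}|\le e^{o(N)}\quad\text{on }\gamma_1\cup\gamma_2\ .
\end{equation}

Now let $p,q$ be polynomials of degree less than $N$ such that $\rho=\|f-p/q\|_E\le1$. We normalize them by $\|q/\Omega\|_E=1$, and set $\delta=qf-p$. We have $|\Omega(z)|\le C^N|\Omega(z')|$ for $z,z'\in U$. Hence the Bernstein--Walsh inequality, applied to $p$ and $q$, gives $\|\delta/\Omega\|_U\le C^N$. As $\|\delta/\Omega\|_E\le\rho$, (\ref{two}) implies
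\begin{equation}\label{delta}
\|\delta/\Omega\|_V\le\rho^{1-\eta}C^{\eta N}\ .
\end{equation}

For $t\in\{i-1,i\}$, define
$$X_t=Q_tp-P_tq=q(Q_tf-P_t)-Q_t\delta\ .$$
We claim that $(Q_tf-P_t)/\omega$ is holomorphic in $U$. Indeed, by (\ref{diff}) and the fact that $\omega_uQ_u$ does not vanish on $E$, the function $Q_t(r_{i'}-r_t)$ is divisible by $\omega_{t+1}$ near $E$ for every $i'>t$. The claim follows on letting $i'\to\infty$ along the subsequence found above.

The rational function $X_t/\omega$ has all its poles in $E$, and it vanishes at infinity because $\deg p,\deg q<N$. Therefore, for $x\in\gamma_2$,
$$\frac{X_t(x)}{\omega(x)}=\frac1{2\pi\mathrm i}\int_{\gamma_1}\frac{X_t(z)}{\omega(z)}\frac{dz}{x-z}
=-\frac1{2\pi\mathrm i}\int_{\gamma_1}Q_t(z)\,\Pi(z)\,\frac{\delta(z)}{\Omega(z)}\frac{dz}{x-z}\ .$$
On the other hand, (\ref{rec}) gives $b_iq=Q_iX_{i-1}-Q_{i-1}X_i$. From (\ref{small}) and (\ref{delta}) we infer that
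$$b_i\,|\Pi(x)|\,\left|\frac{q(x)}{\Omega(x)}\right|\le e^{o(N)}\rho^{1-\eta}C^{\eta N}\ ,\qquad x\in\gamma_2\ .$$
By the maximum principle, $|q/\Omega|\ge1$ at some point of $\gamma_2$. Using (\ref{Pi}), we conclude that
$$-(1-\eta)\log\rho_{N_i-1}(f)\le\lambda_i+C\eta N_i+o(N_i)\ .$$
Since $\lambda_i\ge\frac34\ell N_i$ and $\eta$ is arbitrary,
$$-\log\rho_n(f)\le(1+o(1))\lambda_i\quad\text{for }n<N_i\ .$$
Combined with (\ref{below}), this completes the proof of Proposition \ref{mero}.

\section{Proof of Theorem \ref{main}}

\subsection{Necessity of (i)}

Assume (ii). Then $L_n\to\infty$. By Theorem \ref{PP} and the first inequality in (\ref{profile}),
$$(1+\varepsilon)\sum_{n<N}L_{\lceil(1+\varepsilon)n\rceil}\ge(\ell-o(1))N^2\ .$$
The indices in this sum are distinct and less than $(1+\varepsilon)N$. Hence $\liminf S(N)/N^2\ge\ell/(1+\varepsilon)^3$ for every $\varepsilon>0$, which is (i).

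\subsection{Removal of the poles}

Assume (i). If $L_n/n\to\infty$, then (ii) is proved in the Appendix. We therefore suppose that $\liminf L_n/n<\infty$. The function $f$ of Proposition \ref{mero} then satisfies, for some constant $c>0$,
\begin{equation}\label{often}
\rho_n(f)\ge e^{-cn}\quad\text{for infinitely many }n\ .
\end{equation}
We move its poles to $F$ one at a time, at widely separated scales.

Changing the coordinate if necessary, we may assume that $\infty\in G\setminus E$ is not a pole. Let $z_1,z_2,\dots$ be the poles of $f$ in $G$, with orders $e_1,e_2,\dots$. Let $t_k$ be a point of $F$ nearest to $z_k$, and put $\delta_k=|z_k-t_k|$. Subtracting finitely many principal parts changes the degrees of the approximants by a bounded amount, which does not affect (\ref{profile}) or (\ref{often}). We may thus assume that there are infinitely many poles, so that $\delta_k\to0$, and that for every $k$ we have $\delta_k<1/4$ and
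$$E\subset W_k:=\{z:\operatorname{dist}(z,F)\ge\sqrt{\delta_k}\}\ .$$

Set $\theta_k(z)=(z_k-t_k)/(z-t_k)$. For an integer $M\ge1$, let $u_{k,M}$ be the product of $\theta_k^M$ with the principal part of $f\theta_k^{-M}$ at $z_k$. This rational function has degree at most $M+e_k$. It has the same principal part as $f$ at $z_k$, and its only other possible pole is $t_k$. The coefficients of the principal part of $f\theta_k^{-M}$ are polynomials in $M$, and $|\theta_k|\le\sqrt{\delta_k}$ on $W_k$. Hence
$$\|u_{k,M}\|_{W_k}\le\delta_k^{M/3}\quad\text{for }M\ge M(k)\ .$$

Choose integers $l_k$ satisfying (\ref{often}), with $l_{k+1}\ge2l_k$ and $l_k\ge ke_k+1$, so large that
$$M_k=\left\lceil\frac{3(c+1)l_k}{\log(1/\delta_k)}\right\rceil\ge M(k)\ .$$
Then $u_k=u_{k,M_k}$ satisfies
$$\deg u_k=o(l_k)\ ,\qquad\|u_k\|_{W_k}\le e^{-(c+1)l_k}\le2^{-k-1}\rho_{l_k}(f)\ .$$
Every compact subset of $G$ lies in $W_k$ for large $k$, so $\tilde f=f-\sum_ku_k$ is holomorphic in $G$. Moreover,
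$$D(n):=\sum_{l_k<n}\deg u_k=o(n)\ ,\qquad\sum_{l_k\ge n}\|u_k\|_E\le\frac12\rho_n(f)\ .$$
It follows that, for large $n$,
$$\rho_{n+D(n)}(\tilde f)\le\frac32\rho_n(f)\ ,\qquad\rho_{n-D(n)}(\tilde f)\ge\frac12\rho_n(f)\ .$$
By Proposition \ref{mero}, $\tilde f$ satisfies (\ref{profile}). \qed

\section{Proof of Theorem \ref{pairs} and of Corollary \ref{hankel}}

\subsection{The upper and lower limits}

Suppose that $f$ has exponents $\sigma_1\le\sigma_2<\infty$, and let $\sigma>\sigma_2$. Choose $n\to\infty$ such that $-\log\rho_n(f)\sim\sigma_1\ell n$. For $k\le n$,
$$-\log\rho_k(f)\le\min\big(\sigma\ell k,-\log\rho_n(f)\big)+O(1)\ .$$
Summing over $k$ and applying Theorem \ref{PP}, we get $\sigma_1-\sigma_1^2/(2\sigma)\ge1$. Letting $\sigma\to\sigma_2$ gives the stated condition.

For the converse, by Theorem \ref{main} it is enough to find a nondecreasing sequence $(L_n)$ such that
$$\liminf\frac{L_n}n=\sigma_1\ell\ ,\qquad\limsup\frac{L_n}n=\sigma_2\ell\ ,\qquad S(N)-\ell N^2\ge-o(N^2)\ .$$
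If $\sigma_1=\infty$, take $L_n=n^2$.

If $\sigma_1<\sigma_2=\infty$, take $L_n=\sigma_1\ell\,k!$ for $(k-1)!\le n<k!$, and $L_0=0$. Then $S(k!)\ge(1-o(1))\ell\,k!^2$. For $(k-1)!\le N\le k!$, the required bound follows from
$$S(N)-S((k-1)!)\ge\ell\,k!\,(N-(k-1)!)\ge\frac{k}{k+1}\,\ell\,\big(N^2-(k-1)!^2\big)\ .$$

If $\sigma_2<\infty$, the assumption implies $\sigma_2\ge2$. Take $L_n=\sigma_2\ell n$, except on the intervals $\frac{\sigma_1}{\sigma_2}k!\le n\le k!$ with $k$ large, where we take $L_n=\sigma_1\ell\,k!$. At the two ends of such an interval, $S(N)/(\ell N^2)$ tends respectively to $\sigma_2/2$ and to $\sigma_1-\sigma_1^2/(2\sigma_2)$. Both limits are at least $1$. The function $S(N)-\ell N^2$ is concave on these intervals, and it is nondecreasing between them up to an error $O(N)$. This gives the required bound. \qed

\subsection{Hankel operators}

Take $E=\{|z|\le1\}$ and $F=\{|z|\ge R\}$, and write $f=f(0)+\sum_{n\ge0}c_nz^{n+1}$. Then
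$$s_n\le\rho_n(f)\le2\sum_{k\ge n}s_k\ .$$
The first inequality follows from Kronecker's theorem. The second is Glover's bound \cite{Gl} when $f$ is rational. It extends to our $f$ because the Hankel matrices of its Taylor polynomials converge in trace norm.

By Walsh's bound, $s_k$ decays geometrically. Hence, for every $\varepsilon\in(0,1)$,
$$\sum_{k\ge n}s_k\le s_n^{1-\varepsilon}\sum_ks_k^\varepsilon=O(s_n^{1-\varepsilon})\ .$$
Thus (\ref{profile}) holds for $(s_n)$ if and only if it holds for $(\rho_n(f))$, and the corollary follows from Theorem \ref{main}. \qed

\section{Appendix: faster than geometric decay}

Assume that $L_n/n\to\infty$. We construct $f$ holomorphic in $G$ such that $\log\rho_n(f)\sim\log a_n$, which implies (\ref{profile}). Here factors $C^n$ are negligible, and a series of simple fractions suffices.

Let $t_0,t_1,\dots$ be Leja points of $F$. This means that, for every $k$, the modulus of $\pi_k(z)=\prod_{j<k}(z-t_j)$ attains its maximum over $F$ at $t_k$. Expand a polynomial $P$ of degree less than $N$ in the basis $\pi_k/\pi_k(t_k)$, whose elements are bounded by $1$ on $F$. By induction, the $k$-th coefficient is at most $2^k\max_{j<N}|P(t_j)|$ in modulus. Hence
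\begin{equation}\label{leja}
\|P\|_F\le2^N\max_{j<N}|P(t_j)|\ .
\end{equation}
A monic polynomial of degree $N-1$ has norm at least $\operatorname{cap}(F)^{N-1}$ on $F$. Applying (\ref{leja}) to $\pi_N/(z-t_k)$, we obtain $|\pi_N'(t_k)|\ge C^{-N}$ for $k<N$.

Define
$$f(z)=\sum_{k\ge0}\frac{a_k}{z-t_k}\ ,$$
and let $f_N$ be the sum of the first $N$ terms. For every $\varepsilon\in(0,1)$, we have $\sum_{k\ge N}a_k\le a_N^{1-\varepsilon}\sum_ka_k^\varepsilon$. Thus $f$ is holomorphic in $G$, and
$$\rho_N(f)\le\|f-f_N\|_E\le a_N^{1-o(1)}\ .$$

For the lower bound, let $n$ be large, and let $N>n$ be the least index with $L_N\ge2L_n$. Since $L_{N-1}<2L_n$, we have $N=o(L_n)$. Let $p,q$ be polynomials of degree at most $n$, with $\|q\|_E=1$, and put $\rho=\|f_N-p/q\|_E$.

The polynomial $Y=(qf_N-p)\pi_N$ has degree at most $2N$, and $\|Y\|_E\le C^N\rho$. By the Bernstein--Walsh inequality, $\|Y\|_F\le C^N\rho$ with a new constant. Since $Y(t_k)=a_kq(t_k)\pi_N'(t_k)$, we get
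$$|q(t_k)|\le C^N\rho/a_n\quad\text{for }k\le n\ .$$
By (\ref{leja}) and the Bernstein--Walsh inequality again, $1=\|q\|_E\le C^N\rho/a_n$. Consequently,
$$\rho_n(f)\ge C^{-N}a_n-\|f-f_N\|_E\ge a_n^{1+o(1)}-a_n^{2-o(1)}=a_n^{1+o(1)}\ .$$
This completes the proof of Theorem \ref{main}.

\end{document}
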